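\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Matrix Weight Function in Closed Form]{Vector-Valued Polynomials and a Closed Form for the\\ Matrix Weight Function of a Finite Reflection Group}
\author{Claude}
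\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian form on polynomials with values in an irreducible module of a finite reflection group $W$ is given by a matrix weight $K$. For the two-dimensional module of $B_2$, Dunkl found $K=L^\top DL$, where $L$ is a normalized solution of a differential system and $D$ is a diagonal matrix of Gamma products. We obtain a closed form for every $W$ and every irreducible module, with arbitrary complex parameters. Near any ray, $K$ factors through the weight of the stabilizer of the ray. The connecting constants are matrices on the multiplicity spaces of the restricted module. We prove that the determinant of each of them is a product of Gamma functions, given by one character formula for all groups. This diagonalizes $K$ explicitly when $W$ has no factor $E_8$ or $H_4$. For every $W$, these two included, $K$ is an explicit constant times a sum of matrices of rank one formed from a single series solution. The constants are written out for the hyperoctahedral, symmetric and two-parameter dihedral groups.
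\end{abstract}

\keywords{matrix Gaussian weight function; Dunkl operators; Macdonald--Mehta integral}
\subjclass[2020]{33C52; 20F55; 42C05}
\maketitle

\section{Introduction}

A finite reflection group $W$, a multiplicity function $\kappa$ and an irreducible $W$-module $V$ determine commuting Dunkl operators on the $V$-valued polynomials, and thus a standard module of the rational Cherednik algebra. This module carries a symmetric bilinear form, the Gaussian form, for which multiplication by the coordinates is self-adjoint. When $V$ is trivial the form has an elementary weight function, and its normalizing constant is the Macdonald--Mehta integral, a product of Gamma functions. For other modules the weight is a matrix function $K$. The purpose of this paper is to compute $K$ for all $W$ and $V$.

Dunkl \cite{D1} treated the two-dimensional module of $B_2$. His answer is $K=L^\top DL$, where the rows of $L$ are series solutions of a Knizhnik--Zamolodchikov system and $D$ is diagonal with Gamma products as entries. A common factor of these entries was conjectured there and established in \cite{D2}. The dihedral groups with one parameter were treated in \cite{D3}. Shelley-Abrahamson \cite{SA} proved that a weight exists for all $W$, $V$ and $\kappa$ as a tempered distribution, and related its values to invariant forms on Hecke algebra modules. His theorem is our starting point. It does not evaluate the weight, and we know of no published analogue of Dunkl's constants for irreducible groups of higher rank when $\dim V>1$.

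We compare $K$ with the weight of a parabolic subgroup. The comparison, an analytic counterpart of the restriction functor of Bezrukavnikov and Etingof \cite{BE}, produces one constant matrix for each irreducible constituent of the restriction of $V$. The central result, Theorem~\ref{thm:det}, evaluates the determinant of each of these matrices separately. In particular it evaluates the constant itself for every constituent of multiplicity one. The closed forms of $K$ in Theorems~\ref{thm:LDL} and~\ref{thm:all} follow from it. The plan of identifying a function of $\kappa$ from its zeros and its growth comes from the work of Opdam \cite{O} and Etingof \cite{E} on the Macdonald--Mehta integral. We also use the Koszul complex of \cite{DJO,DO}, and vector-valued versions of de Jeu's inversion theorem \cite{dJ} and of the kernel asymptotics of R\"osler and de Jeu \cite{RJ}.

Section~\ref{s:gen} contains the definitions and a uniqueness property of the weight. Section~\ref{s:ker} gives bounds for the reproducing kernel and an inversion formula. In Section~\ref{s:ray} we factor the weight near a ray, and in Section~\ref{s:prod} we prove the product formula for the connecting constants. Section~\ref{s:weight} assembles the weight function. Section~\ref{s:ex} specializes to the infinite families of groups and recovers the $B_2$ formula.

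\section{General results}\label{s:gen}

Let $R\subset\R^N$ be a reduced root system of unit vectors, with positive roots $R_+$. Let $W$ be generated by the reflections $\sigma_vx=x-2\ip xv v$, and let $\kappa\colon R\to\C$ be $W$-invariant. Every irreducible representation of $W$ can be realized by real orthogonal matrices. Fix one, $\tau$, acting on a space $V$ of complex column vectors. The group acts on $V$-valued functions by $(wf)(x)=\tau(w)f(w^{-1}x)$. On these functions, and in particular on the polynomials $\PP_V=\bigoplus_n\PP_{V,n}$, we have the commuting Dunkl operators
\[
\D_if(x)=\partial_if(x)+\sum_{v\in R_+}\kappa(v)v_i\,\tau(\sigma_v)\frac{f(x)-f(\sigma_vx)}{\ip xv}.
\]
For $\mu\in\Irr W$ let $\gamma_\mu$ be the scalar by which $\sum_{v\in R_+}\kappa(v)\sigma_v$ acts in $\mu$. It is a linear function of $\kappa$. The following facts are in \cite[Section~2]{D1}. First,
\begin{equation}\label{comm}
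[\D_i,x_j]=\delta_{ij}+2\sum_{v\in R_+}\kappa(v)v_iv_j\sigma_v,\qquad
\sum_ix_i\D_i=\ip x\nabla+\gamma_\tau-\sum_{v\in R_+}\kappa(v)\sigma_v .
\end{equation}
There is a symmetric $W$-invariant bilinear form $\ip\cdot\cdot_\tau$ on $\PP_V$ that equals $a^\top a'$ on constants and satisfies $\ip{x_if}{g}_\tau=\ip f{\D_ig}_\tau$. Different degrees are orthogonal. With $\Delta_\kappa=\sum\D_i^2$, the \emph{Gaussian form} is $\ip fg_G=\ip{e^{\Delta_\kappa/2}f}{e^{\Delta_\kappa/2}g}_\tau$, and
\begin{equation}\label{gauss}
\ip{x_if}g_G=\ip f{x_ig}_G=\ip{\D_if}g_G+\ip f{\D_ig}_G .
\end{equation}
On each Euclidean space we normalize Lebesgue measure by $\int e^{-|x|^2/2}dx=1$. Pairings with distributions are written as integrals.

\begin{theorem}[Shelley-Abrahamson \cite{SA}]\label{thm:SA}
There is a unique family $K$ of $\End(V)$-valued tempered distributions on $\R^N$, holomorphic in $\kappa$ for all complex $\kappa$, such that
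\[
\ip fg_G=\int f(x)^\top K(x)g(x)e^{-|x|^2/2}dx,\qquad f,g\in\PP_V .
\]
\end{theorem}

Thus $K=I$ at $\kappa=0$. All these notions extend to reducible orthogonal modules by direct sums, and $K$ then takes its values in $\tau(\C W)$.

The functions $pe^{-|x|^2/4}$, with $p$ a polynomial, are dense in the Schwartz space $\mathcal S$. We also use the following standard fact.
\begin{itemize}
\item[(U)] A tempered distribution $u$ with $\int pu\,e^{-|x|^2/2}dx=0$ for all polynomials $p$ is zero.
\end{itemize}
It follows that $K^\top=K$, and, by invariance and \eqref{gauss}, that
\begin{equation}\label{skew}
K(wx)=\tau(w)K(x)\tau(w)^{-1},\qquad
\int\big((\D_i\varphi)^\top K\psi+\varphi^\top K\D_i\psi\big)dx=0
\end{equation}
for $\varphi,\psi\in\mathcal S\otimes V$. Put
\[
C=\sum_{v\in R_+}\kappa(v)\tau(\sigma_v),\qquad
\Omega=\sum_i\Omega_i\,dx_i=\sum_{v\in R_+}\kappa(v)\tau(\sigma_v)\,d\log\ip xv .
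\]
The form $\Omega$ is closed and $\Omega\wedge\Omega=0$ \cite{D0}. Test functions supported in one chamber show that $dK=\Omega K+K\Omega$ off the mirrors, so $K$ is analytic there. The operator $\sum(x_i\D_i+\D_ix_i)=N+2\ip x\nabla+2C$ is skew by \eqref{skew}, which gives
\begin{equation}\label{euler}
\ip x\nabla K=CK+KC .
\end{equation}
So $K$ is homogeneous of degree $2\gamma_\tau$ when $\tau$ is irreducible.

\begin{lemma}\label{lem:uniq}
Let $V$ be any orthogonal $W$-module. Suppose $K^0$ is an $\End(V)$-valued distribution on a ball centered at $0$ that satisfies \eqref{skew} for test functions in the ball. Then $K^0=AK$ for a unique constant matrix $A$ commuting with $\tau(W)$.
\end{lemma}

\begin{proof}
Equation \eqref{euler} holds for $K^0$. Hence each block of $K^0$ between two isotypic components of $V$ is homogeneous, and extends to a homogeneous tempered distribution. By dilation the extension satisfies \eqref{skew}. The form $\int f^\top K^0g\,e^{-|x|^2/2}dx$ therefore satisfies \eqref{gauss}. By induction on the degrees it is determined by its restriction to constants, that is, by the matrix $A=\int K^0e^{-|x|^2/2}dx$, which commutes with $\tau(W)$. The distribution $AK$ has the same properties and gives the same matrix. Now apply (U).
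\end{proof}

Call $\kappa$ \emph{generic} if $\gamma_\rho-\gamma_\nu$ is never a nonzero integer when $\rho,\nu$ are irreducible representations of the same parabolic subgroup ($W$ itself included). Here $\gamma_\rho$ is formed from the roots of that subgroup. The generic $\kappa$ form the complement of a locally finite union of hyperplanes, and they include all $\kappa$ near $0$.

\section{The reproducing kernel}\label{s:ker}

Let $\kappa$ be generic. By \eqref{comm} the operator $\sum x_i\D_i$ is invertible in positive degrees. Since the radical of $\ip\cdot\cdot_\tau$ is stable under the $\D_i$, it is zero. Let $\{p_{nj}\}_j$ be a basis of $\PP_{V,n}$ independent of $\kappa$, let $\{p_{nj}^\vee\}_j$ be the dual basis, and set
\[
E_n(x,y)=\sum_jp^\vee_{nj}(x)p_{nj}(y)^\top,\qquad E=\sum_{n\ge0}E_n .
\]
The reproducing property gives
\[
E_n(x,y)^\top=E_n(y,x),\qquad E_n(wx,wy)=\tau(w)E_n(x,y)\tau(w)^{-1},\qquad \D_i^{(x)}E_n=y_iE_{n-1}.
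\]

Fix $x,y\in\C^N$ and $a\in V$. Let $U$ be the unitary $W$-module of functions from the orbit $Wx$ to $V$. On $U$ let $Y$ be multiplication by $\ip\cdot y$, and let $B=\gamma_\tau-\sum\kappa(v)\sigma_v$. The operator $B$ is normal, with eigenvalues among the $\gamma_\tau-\gamma_\mu$. By \eqref{comm} the restrictions $u_n$ of $E_n(\cdot,y)a$ to the orbit, and the series $u(r)=\sum r^nu_n$, satisfy
\begin{equation}\label{rec}
(n+B)u_n=Yu_{n-1},\qquad u'(r)=(Y-B/r)\,u(r).
\end{equation}

\begin{proposition}\label{prop:bound}
Locally uniformly in generic $\kappa$ there is a constant $c$ such that, for $x,y\in\C^N$,
\[
\sum_n|E_n(x,y)|\le ce^{c|x||y|},\qquad |E(x,y)|\le c(1+|x||y|)^c\exp\max_{w\in W}\operatorname{Re}\ip{wx}y .
\]
In particular each derivative of $E(x,i\xi)$ is polynomially bounded on $\R^N\times\R^N$.
\end{proposition}

\begin{proof}
The first bound follows from the recurrence, since $\|(n+B)^{-1}\|\le c/n$. For the second take $|x|=|y|=1$, and integrate $\|u\|'\le(\max_w\operatorname{Re}\ip{wx}y+\|B\|/r)\|u\|$ from $r=1$. The last assertion follows from Cauchy's estimate on polydiscs of radius $(1+|x|+|\xi|)^{-1}$.
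\end{proof}

Since $\Delta_\kappa^{(y)}E_n(y,x)=\ip xxE_{n-2}(y,x)$, termwise integration gives
\begin{equation}\label{EG}
\int E(x,y)K(y)e^{-|y|^2/2}dy=e^{\ip xx/2}I .
\end{equation}
For $\varphi\in\mathcal S\otimes V$ define $\mathcal F\varphi(\xi)=\int E(-i\xi,y)K(y)\varphi(y)\,dy$.

\begin{proposition}\label{prop:inv}
The map $\mathcal F$ is bounded on $\mathcal S\otimes V$, locally uniformly in generic $\kappa$, and
\[
\varphi(x)=\int E(x,i\xi)K(\xi)\,\mathcal F\varphi(\xi)\,d\xi .
\]
\end{proposition}

\begin{proof}
By a radial cutoff, \eqref{skew} remains true when all derivatives of one of the two functions are merely polynomially bounded. Hence $\mathcal F(\D_j\varphi)=i\xi_j\mathcal F\varphi$. Also $\D_j\mathcal F\varphi=-i\mathcal F(y_j\varphi)$. Each $\xi^\alpha\mathcal F\varphi$ is thus the transform of a Schwartz function. By Proposition~\ref{prop:bound} its derivatives of a given order have polynomial growth with an exponent independent of $\alpha$. This proves the first claim.

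Let $J\varphi$ be the right side of the inversion formula. The two relations show that $J$ commutes with multiplication by the coordinates, and \eqref{EG} shows that $J$ fixes $ae^{-|x|^2/2}$ for $a\in V$. For any $x^0$ we can write $\varphi=\varphi(x^0)e^{(|x^0|^2-|x|^2)/2}+\sum(x_j-x_j^0)\varphi_j$ with Schwartz functions $\varphi_j$. Therefore $J\varphi(x^0)=\varphi(x^0)$.
\end{proof}

\section{The weight function near a ray}\label{s:ray}

Fix a unit vector $b\in\R^N$. Its stabilizer $W'$ is the reflection group on $b^\perp$ with root system $R'=R\cap b^\perp$. Primed symbols, such as $\D_i'$, $K'$, $C'$, $\Omega'$, refer to $W'$ and its module $V$. For $\rho\in\Irr W'$ let $\pi_\rho$ be the projection on the $\rho$-isotypic part of $V$, so that $C'=\sum\gamma_\rho\pi_\rho$.

On the slice $x=b+z$, $z\in b^\perp$, we have $\Omega=\Omega'+\Omega''$, with $\Omega''$ holomorphic for $|z|<\min_{v\notin R'}|\ip bv|$. Define matrix polynomials $g_n(z)$, homogeneous of degree $n$, by $g_0=I$ and
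\begin{equation}\label{grec}
ng_n+[C',g_n]=\sum_{k=1}^ng_{n-k}Q_k,\qquad
Q_k=(-1)^{k-1}\sum_{v\in R_+\setminus R'}\kappa(v)\Big(\frac{\ip zv}{\ip bv}\Big)^k\tau(\sigma_v).
\end{equation}
These equations are uniquely solvable for generic $\kappa$.

\begin{lemma}\label{lem:g}
The series $g=\sum g_n$ converges in the above ball to an invertible matrix, with $g(wz)=\tau(w)g(z)\tau(w)^{-1}$ for $w\in W'$, and
\begin{equation}\label{dg}
dg=g\Omega-\Omega'g .
\end{equation}
Both $g$ and $g^{-1}$ are meromorphic in $\kappa$, with poles of locally bounded order, and are holomorphic at generic $\kappa$.
\end{lemma}

\begin{proof}
Put $Q=\sum Q_k$. The recurrence is the radial part $\ip z\nabla g=g(C'+Q)-C'g$ of \eqref{dg}, so convergence is the usual Frobenius theorem. Only finitely many of the operators $n+\operatorname{ad}C'$ become singular near a given $\kappa$, and the inverses of the rest are $O(1/n)$. This gives the dependence on $\kappa$. Invertibility follows from $\ip z\nabla\log\det g=\tr Q$, and equivariance from uniqueness.

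Let $\eta=dg-g\Omega+\Omega'g$. Flatness gives $d\eta=-\eta\wedge\Omega-\Omega'\wedge\eta$. The contraction of $\eta$ with the Euler field is zero, so the Lie derivative of $\eta$ along this field is $\eta(C'+Q)-C'\eta$. Expand $\eta$ in homogeneous rational forms $\eta_n$, $n\ge0$, giving $dz_i$ degree one. Then $\eta_0=0$, and a first nonzero $\eta_n$ would be annihilated by $n+\operatorname{ad}C'$. Hence $\eta=0$.
\end{proof}

By homogeneity $K(t(b+z))=t^{2\gamma_\tau}K(b+z)$ for $t>0$, where $K(b+z)$ is a distribution on $b^\perp$ that is holomorphic in $\kappa$.

\begin{proposition}\label{prop:fact}
For generic $\kappa$ there is a unique constant matrix $A$, commuting with $\tau(W')$, such that
\begin{equation}\label{fact}
K(b+z)=g(z)^\top A\,K'(z)\,g(z)
\end{equation}
as distributions near $z=0$. It is symmetric, meromorphic in $\kappa$ and holomorphic at generic $\kappa$.
\end{proposition}

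\begin{proof}
Choose a narrow circular cone about $b$, disjoint from its images under $W\setminus W'$. In \eqref{skew} take a direction in $b^\perp$, and test functions that are supported in the cone and are products of a function of $t$ and a function of $z$. The terms containing $\varphi(\sigma_vx)$ or $\psi(\sigma_vx)$ with $v\notin R'$ drop out. Hence the operators $\widetilde\D_i=\D_i'+\Omega_i''$ are skew for $K(b+z)$ near $z=0$. By \eqref{dg} and equivariance,
\begin{equation}\label{inter}
\D_i'\circ g=g\circ\widetilde\D_i .
\end{equation}
So Lemma~\ref{lem:uniq} applies to $W'$ and $K^0=(g^\top)^{-1}K(b+z)g^{-1}$, and gives \eqref{fact}. The symmetry of $A$ follows from that of $K$ and $K'$.

For a radial test function $\varphi$, the matrix $\int\varphi K'\pi_\rho\,dz$ is a scalar multiple of $\pi_\rho$. At any given $\kappa$ we can make this scalar nonzero with $\varphi$ of small support, because $K'\pi_\rho$ is homogeneous and has Gaussian integral $\pi_\rho$. Dividing $\int\varphi K^0\pi_\rho\,dz$ by the scalar gives $A\pi_\rho$, and hence the dependence on $\kappa$.
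\end{proof}

We write $A(\tau,\rho)$ for the matrix by which $A$ acts on $\Hom_{W'}(\rho,\tau)$. Its size is the multiplicity $[\tau:\rho]$.

For $\kappa$ near $0$ the distribution $K$ is a locally integrable function. Indeed, by \eqref{fact} and induction on $N$ this holds away from the origin. The resulting function is homogeneous of degree near $0$, so it is integrable at the origin. Its difference from $K$ is homogeneous of that degree and supported at $0$, hence zero.

\begin{lemma}\label{lem:asym}
Let $\kappa$ be generic. There is a holomorphic matrix function $Z$ in a complex neighborhood of $b$ such that, as $r\to+\infty$,
\[
e^{-r\ip by}E(b,ry)=r^{C'-\gamma_\tau}\big(Z(y)+O(1/r)\big),\qquad
e^{-r\ip by}E(b',ry)=O\big(r^{\max_\rho|\gamma_\tau-\gamma_\rho|-1}\big)
\]
for $b'\in Wb\setminus\{b\}$. The estimates are uniform in $y$ and locally uniform in $\kappa$. With $c$ independent of $\kappa$,
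\begin{equation}\label{growth}
|Z(b)|\le(2+|\kappa|)^{c(1+|\kappa|)}\max_{w}|E(wb,b)| .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{rec} on the orbit $Wb$. The space $U$ is the orthogonal sum of the subspaces
\[
U^\rho=\{u:u(wb)\in\tau(w)\pi_\rho V\text{ for all }w\},
\]
and each is stable under $B$ and $Y$. Work in $U^\rho$. Let $P$ be the projection on the functions supported at $b$. Then $PBP=\beta P$ with $\beta=\gamma_\tau-\gamma_\rho$. For $y$ near $b$ there is $\delta>0$ with $\operatorname{Re}\ip{b'}y\le\operatorname{Re}\ip by-\delta$ for all $b'\ne b$ in the orbit. Put
\[
f=r^\beta e^{-r\ip by}u,\quad p=\|Pf\|,\quad q=\|(1-P)f\|,\quad M=\|B-\beta\|,\quad r_0=1+2M/\delta .
\]
For $r\ge r_0$ the differential equation gives
\[
\|Pf'\|\le Mq/r,\qquad q'\le-\delta q/2+Mp/r .
\]
Hence $s=p+r_0q/r$ satisfies $s'\le r_0Ms/r^2$, so $p\le e^Ms(r_0)$. It follows that $q=O(1/r)$, and that $Pf$ converges with error $O(1/r)$. Finally $s(r_0)\le2\|f(r_0)\|\le2r_0^M\|f(1)\|$, which gives \eqref{growth}.
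\end{proof}

\begin{proposition}\label{prop:lim}
For generic $\kappa$ the matrix $A$ is invertible, and
\begin{equation}\label{lim}
A^{-1}=Z(b)=\lim_{r\to+\infty}r^{\gamma_\tau-C'}e^{-r}E(b,rb).
\end{equation}
\end{proposition}

\begin{proof}
By analytic continuation we may suppose that $\kappa$ is near $0$. Below, $\eta>0$ denotes exponents that can be made as small as we like by this choice. Putting $x=rb$ in \eqref{EG} and replacing $y$ by $ry$ gives
\[
I=r^{N+2\gamma_\tau}\int E(b,r^2y)K(y)e^{-r^2(1+|y|^2)/2}dy .
\]
By Proposition~\ref{prop:bound}, the region outside small balls about the points of $Wb$ contributes an exponentially small amount. For $y=(1+s)b+z$ near $b$, \eqref{fact} gives $K(y)=AK'(z)+O(|y-b|\,|K'(z)|)$. The homogeneity of the blocks of $K'$ gives
\[
\int|y-b|^j|K'(z)|e^{-r^2|y-b|^2/2}dy=O(r^{-N-j+\eta}).
\]
By equivariance and the second estimate of Lemma~\ref{lem:asym}, each ball about a point $b'\neq b$ contributes $O(r^{\eta-2})$. By the first estimate the ball about $b$ contributes
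\[
r^{N+2C'}Z(b)A\int K'(z)e^{-r^2(s^2+|z|^2)/2}ds\,dz+O(r^{\eta-1})=r^{2C'}Z(b)A\,r^{-2C'}+O(r^{\eta-1}).
\]
The matrices $Z(b)$ and $A$ commute with $\tau(W')$, hence with $C'$. Letting $r\to\infty$ gives $Z(b)A=I$.
\end{proof}

Let $\gamma_E$ be Euler's constant, and define the linear function of $\kappa$
\begin{equation}\label{ell}
\ell(\tau,\rho)=\frac1{\dim\rho}\sum_{v\in R_+\setminus R'}\kappa(v)\big(\log(2\ip bv^2)+\gamma_E\big)\tr\big(\pi_\rho\tau(\sigma_v)\big).
\end{equation}

\begin{corollary}\label{cor:lin}
As $\kappa\to0$, $\det A(\tau,\rho)=1+\ell(\tau,\rho)+O(|\kappa|^2)$.
\end{corollary}

\begin{proof}
At $\kappa=0$ we have $E=e^{\ip xy}I$, and $\ip{\sigma_vb}b=1-2\ip bv^2$. So, to first order in $\kappa$, \eqref{rec} gives
\[
e^{-r}E(b,rb)=I-\sum_{v\in R_+\setminus R'}\kappa(v)\tau(\sigma_v)\int_0^r\frac{1-e^{-2s\ip bv^2}}s\,ds .
\]
The integral equals $\log(2r\ip bv^2)+\gamma_E+o(1)$. The limit \eqref{lim} is locally uniform in $\kappa$, so it may be differentiated at $\kappa=0$. The factor $r^{\gamma_\tau-C'}$ cancels the terms in $\log r$, and the claim follows.
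\end{proof}

\section{The product formula}\label{s:prod}

For $\tau,\mu\in\Irr W$ and $n\ge1$ put
\[
\alpha_n(\tau,\mu)=\frac1{|W|}\sum_{w\in W}\tr(w^n)\,\tr\tau(w)\,\tr\mu(w),
\]
where $\tr(w^n)$ is the trace on $\R^N$. These numbers are integers, as the proof of Lemma~\ref{lem:chi} shows. They are periodic in $n$ modulo any positive integer $h$ such that $w^h=1$ for all $w$. With $\zeta=\gamma_\tau-\gamma_\mu$ and $\Psi=\Gamma'/\Gamma$, define
\begin{equation}\label{G}
G(\tau,\mu)=\prod_{n\ge1}\Big(\Big(1+\frac\zeta n\Big)e^{-\zeta/n}\Big)^{\alpha_n(\tau,\mu)}
=\prod_{j=1}^{h}\bigg(\frac{\Gamma(j/h)\,e^{\zeta\Psi(j/h)/h}}{\Gamma((j+\zeta)/h)}\bigg)^{\alpha_j(\tau,\mu)} .
\end{equation}
The same definition for $W'$ on $b^\perp$ gives $G'(\nu,\rho)$.

We first find the zeros and poles of $\det A(\tau,\rho)$. Fix a complex line $\kappa=s\kappa_1$ through the origin. The nongeneric values of $s$ lie in finitely many arithmetic progressions. Fix a point $\kappa_0=s_0\kappa_1$ of the line and put $\eps=s-s_0$. Let $\oo=\C\{\eps\}$ be the ring of convergent power series, $\mathbb F$ its field of fractions, and $\ord$ the order in $\eps$. A family of functions or distributions is called \emph{regular} if it is holomorphic at $\eps=0$. Set
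\[
\Lambda=\oo\otimes\PP_V,\qquad \Lambda^\vee=\{f\in\mathbb F\otimes\PP_V:\ip f\Lambda_\tau\subset\oo\},\qquad \mathcal Q=\Lambda^\vee/\Lambda .
\]
The lattice $\Lambda^\vee$ has the $\oo$-basis $\{p^\vee_{nj}\}$ and is stable under $W$, $x_i$ and $\D_i$. Only finitely many of the operators $n+B$ in \eqref{rec} are singular at $\kappa_0$, so $\Lambda^\vee\subset\eps^{-k}\Lambda$ for some $k$. Thus $\mathcal Q$ is a finitely generated graded $\C[x]$-module. Since $e^{\pm\Delta_\kappa/2}$ preserves both lattices, $\Lambda^\vee$ is also dual to $\Lambda$ for the Gaussian form. Applying (U) to polar coefficients, we see that $Kf$ is regular for $f\in\Lambda^\vee$.

For a finitely generated equivariant module over polynomials or convergent power series, let $\chi=\sum_i(-1)^i[\operatorname{Tor}_i(\cdot,\C)]$ be its Euler characteristic at the origin. This is a virtual representation of the group. For a graded module it is the value at $t=1$ of the graded character multiplied by $\sum_i(-t)^i[\wedge^i\C^N]$.

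\begin{lemma}\label{lem:chi}
$\chi(\mathcal Q)=\sum_{\mu\in\Irr W}\ord G(\tau,\mu)\,[\mu]$.
\end{lemma}

\begin{proof}
Fix $\mu$ and $n\geq1$, and let $\mathcal K_i=\Hom_W(\mu,\Lambda_{n-i}\otimes\wedge^i\C^N)$, with the induced bilinear form. Let $\iota_j$ be contraction with the $j$th basis vector. The operators $\delta=\sum x_j\otimes\iota_j$ and $d=\sum\D_j\otimes\iota_j^*$ are adjoint and have square zero. A reflection $\sigma_v$ acts on the exterior algebra by $1-2\iota_v^*\iota_v$. So \eqref{comm} shows that $d\delta+\delta d$ is the scalar $\lambda=n+\gamma_\tau-\gamma_\mu$ on $\mathcal K_i$.

The Koszul complex $(\mathcal K_\bullet,\delta)$ is exact over $\oo$. Let $\mathcal B_i=\delta\mathcal K_{i+1}$, of rank $r_i$, and let $o(\cdot)$ denote the order of the Gram determinant of a lattice. Over $\mathbb F$, $\mathcal K_i$ is the orthogonal sum of $\mathcal B_i$ and $\ker d$. On $\ker d$ the map $\delta$ multiplies the form by $\lambda$. Take a basis of $\mathcal K_i$ consisting of a basis of $\mathcal B_i$ and lifts of a basis of $\mathcal B_{i-1}$, and project the lifts to $\ker d$. This gives
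\[
o(\mathcal K_i)=o(\mathcal B_i)+o(\mathcal B_{i-1})-r_{i-1}\ord\lambda .
\]
Since $\operatorname{rank}\mathcal K_i=r_i+r_{i-1}$,
\[
\sum_i(-1)^io(\mathcal K_i)=\ord\lambda\sum_i(-1)^ir_i=\ord\lambda\sum_i(-1)^{i-1}i\operatorname{rank}\mathcal K_i=\alpha_n(\tau,\mu)\ord\lambda .
\]
The last step uses $-t\frac d{dt}\det(1-tw)\big/\det(1-tw)=\sum_{n\ge1}t^n\tr(w^n)$. Now $o(\mathcal K_i)$ is the multiplicity of $\mu$ in $\mathcal Q_{n-i}\otimes\wedge^i\C^N$, and $\mathcal Q_0=0$. Summing over $n$ completes the proof.
\end{proof}

The next lemma says that the dual lattice can be recognized locally. Let $\OO=\C\{\eps,z\}$ with $z\in b^\perp$, and put
\[
\mathcal X=\{f\in\OO[\eps^{-1}]\otimes V:\ K(b+z)f\text{ is regular near }z=0\}.
\]
We shall use Krull's intersection theorem in the following form. If $\mathcal Y$ is a submodule of $\eps^{-k}\OO\otimes V$, and an element of $\eps^{-k}\OO\otimes V$ agrees to every finite order in $z$ with some element of $\mathcal Y$, then it belongs to $\mathcal Y$.

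\begin{lemma}\label{lem:X}
The $\OO$-module $\mathcal X$ is generated by the restrictions $f(b+z)$ of the elements $f\in\Lambda^\vee$.
\end{lemma}

\begin{proof}
These restrictions lie in $\mathcal X$. Conversely let $f\in\mathcal X$. Put $\varphi(t(b+z))=f(z)$, multiplied by a cutoff function of small support that equals $1$ near $b$. Then $K\varphi$ is regular. Let $\Phi$ be an $\mathbb F$-linear functional on the jets of a given order at $b$, with $\Phi(\Lambda^\vee)\subset\oo$. We show that $\Phi(\varphi)\in\oo$.

Choose a small closed disc about $\eps=0$ on which everything is holomorphic, and $\kappa$ is generic, except at the center. A function holomorphic on the punctured disc is regular exactly when its contour integrals against $\eps^j$, $j\ge0$, vanish. So regularity is preserved by uniform limits on the boundary circle. Let
\[
\psi(\xi)=\mathcal F\varphi(\xi)=\sum_n\sum_j(-i)^np^\vee_{nj}(\xi)\int p_{nj}^\top K\varphi\,dy .
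\]
The series in $n$ converges locally uniformly in $\xi\in\C^N$, uniformly on the circle. Its partial sums lie in $\Lambda^\vee$, so $K\psi$ is regular when tested on functions of compact support. By Proposition~\ref{prop:inv}, $\psi$ is bounded in $\mathcal S\otimes V$ on the circle. Hence $K\psi$ is also regular when tested on a regular family whose derivatives are polynomially bounded, uniformly on the circle. Such a family is
\[
\Phi\big(E(\cdot,i\xi)\big)=\sum_n\sum_ji^n\Phi(p^\vee_{nj})\,p_{nj}(\xi)^\top .
\]
The inversion formula now gives $\Phi(\varphi)=\int\Phi(E(\cdot,i\xi))K(\xi)\psi(\xi)\,d\xi\in\oo$.

The jets of $\Lambda^\vee$ form a full $\oo$-lattice in a finite-dimensional $\mathbb F$-space, and such a lattice equals its double dual. So $\varphi$ agrees at $b$ with an element of $\Lambda^\vee$ to any given order. Restrict to the slice and apply Krull's theorem.
\end{proof}

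\begin{lemma}\label{lem:ord}
For each constituent $\rho$ of the restriction of $\tau$,
\[
\ord\det A(\tau,\rho)=\sum_{\mu\in\Irr W}[\mu:\rho]\ord G(\tau,\mu)-\sum_{\nu\in\Irr W'}[\tau:\nu]\ord G'(\nu,\rho).
\]
\end{lemma}

\begin{proof}
We compute the Euler characteristic of the $\C\{z\}$-module $\mathcal X/(\OO\otimes V)$ in two ways. By Lemma~\ref{lem:X} this module is obtained from $\mathcal Q$ by setting $\ip xb=1$ and tensoring over $\C[z]$ with $\C\{z\}$. The first operation is exact on graded modules and the second is flat. Applying them to an equivariant graded free resolution of $\mathcal Q$ gives
\begin{equation}\label{chi1}
\chi\big(\mathcal X/(\OO\otimes V)\big)=\operatorname{Res}^W_{W'}\chi(\mathcal Q).
\end{equation}

For the second computation put $\mathcal Y_0=g(\OO\otimes V)$ and $\mathcal Y_1=g\mathcal X$. These are finitely generated $\OO$-modules, and $\mathcal X/(\OO\otimes V)\cong\mathcal Y_1/\mathcal Y_0$. The operators $\widetilde\D_i$ preserve $\OO\otimes V$. They also preserve $\mathcal X$, because they are skew. By \eqref{inter} both $\mathcal Y_j$ are stable under the $\D'_i$. They are stable under $W'$ too, hence under
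\[
\theta=\sum_iz_i\D_i'+\sum_{v\in R'_+}\kappa(v)\sigma_v=\ip z\nabla+C'.
\]

Give a homogeneous polynomial of degree $n$ with values in $\pi_\nu V$ the \emph{level} $n+\gamma_\nu(\kappa_0)$. The operator $\theta$ acts on it by a scalar congruent to its level modulo $\eps$. Modulo terms of high degree, the projection on one level is therefore a polynomial in $\theta$ with coefficients in $\oo$, by the Chinese remainder theorem. By Krull's theorem $\mathcal Y_j$ contains the level components of its elements and is generated by them. Let $\Lambda_j$ be the set of elements of $\mathcal Y_j$ that are polynomials in $z$. It is an $\oo[z]$-module graded by level, and $\mathcal Y_j=\OO\Lambda_j$.

For $a\in\pi_\nu V$ let $\hat ga$ be the component of $ga$ of level $\gamma_\nu(\kappa_0)$. This defines a $W'$-equivariant polynomial matrix $\hat g(z)$ with $\hat g(0)=I$ (it is the matrix that gives Levelt's normal form). Multiplication by $\hat g$ preserves levels. It is unipotent, because $\hat g-I$ strictly lowers $\operatorname{Re}\gamma_\nu(\kappa_0)$. Since $\hat ga\in\mathcal Y_0$, the matrix $g^{-1}\hat g$ has entries in $\OO$, and it equals $I$ at $z=0$. Consequently
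\[
\mathcal Y_0=\hat g(\OO\otimes V),\qquad\Lambda_0=\hat g(\oo[z]\otimes V),\qquad \mathcal Y_1/\mathcal Y_0=\C\{z\}\otimes_{\C[z]}(\Lambda_1/\Lambda_0).
\]

We claim that $\Lambda_1$ is dual to $\Lambda_0$ for the form $\ip p{Af}'_\tau$. By \eqref{fact}, a polynomial $f$ lies in $\Lambda_1$ exactly when $\hat g^\top AK'f$ is regular near $z=0$. Suppose this holds and $f$ has a single level. For $a\in\pi_\nu V$, the distribution $(\hat ga)^\top AK'f$ is a finite sum of homogeneous distributions whose degrees have a common value $c$ at $\eps=0$. Its leading polar coefficient is annihilated by a power of $\ip z\nabla-c$ and vanishes near $0$, so it vanishes identically. Thus $\hat g^\top AK'f$ is regular on all of $b^\perp$. With (U) for the converse, this shows that $\Lambda_1$ is dual to $\Lambda_0$ for $\ip p{Af}'_G$. Both lattices are stable under $e^{\pm\Delta'_\kappa/2}$, and the claim follows.

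Different levels are orthogonal for $\ip p{Af}'_\tau$. So the multiplicity of a $W'$-type in one level of $\Lambda_1/\Lambda_0$ is the order of the Gram determinant on the corresponding multiplicity lattice of $\Lambda_0$. As $\hat g$ is unipotent, this determinant is unchanged if $\Lambda_0$ is replaced by $\oo[z]\otimes V$. On the latter lattice the form is the orthogonal sum over $\nu$ of the forms $\ip\cdot\cdot_\nu\otimes A(\tau,\nu)$. Let $\mathcal Q'(\nu)$ be the analogue of $\mathcal Q$ for $W'$ and $\nu$. The graded character of $\Lambda_1/\Lambda_0$ is then
\[
\sum_\nu t^{\gamma_\nu(\kappa_0)}\Big([\tau:\nu]\operatorname{ch}\mathcal Q'(\nu)+\ord\det A(\tau,\nu)\operatorname{ch}(\C[z]\otimes\nu)\Big),
\]
and therefore
\[
\chi(\mathcal Y_1/\mathcal Y_0)=\sum_\nu\Big([\tau:\nu]\,\chi(\mathcal Q'(\nu))+\ord\det A(\tau,\nu)\,[\nu]\Big).
\]
Compare the coefficient of $[\rho]$ with that in \eqref{chi1}, using Lemma~\ref{lem:chi} for $W$ and for $W'$.
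\end{proof}

\begin{theorem}\label{thm:det}
Let $W$ be any finite reflection group, $\tau\in\Irr W$, and $b$ any unit vector, with stabilizer $W'$. For every irreducible constituent $\rho$ of the restriction of $\tau$ to $W'$,
\begin{equation}\label{main}
\det A(\tau,\rho)=e^{\ell(\tau,\rho)}\,
\frac{\prod_{\mu\in\Irr W}G(\tau,\mu)^{[\mu:\rho]}}{\prod_{\nu\in\Irr W'}G'(\nu,\rho)^{[\tau:\nu]}}
\end{equation}
as meromorphic functions of $\kappa$. Here $\ell$ and $G$ are given by \eqref{ell} and \eqref{G}.
\end{theorem}

\begin{proof}
Work on a line $\kappa=s\kappa_1$. Let $\Pi(s)$ be the quotient of products in \eqref{main}. By Lemma~\ref{lem:ord} the function $F=\Pi/\det A(\tau,\rho)$ is entire and has no zeros.

For each large integer $j$ choose a circle $|s|=r$, with $j\le r\le j+1$, that stays at a fixed positive distance from the nongeneric points. On these circles the numbers $|n+\gamma_\tau-\gamma_\mu|$, and their analogues for $W'$, have a fixed positive lower bound. They exceed $n/2$ when $n>cr$. The recurrence \eqref{rec} gives $|E(wb,b)|\le e^{O(r)}$. Then \eqref{growth} and \eqref{lim} give $|\det A(\tau,\rho)|^{-1}\le e^{O(r\log r)}$.

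In each infinite product \eqref{G}, the factors with $n\le cr$ contribute $O(r\log r)$ to the logarithm of the modulus. The others contribute $\sum_{n>cr}O(r^2/n^2)=O(r)$. Hence $|F|\le e^{O(r\log r)}$ on the circles. By the maximum principle and Hadamard's theorem, $F$ is the exponential of a polynomial of degree at most one. Since $\Pi=1+O(s^2)$, Corollary~\ref{cor:lin} shows that $F=e^{-\ell(\tau,\rho)}$.
\end{proof}

\section{The Gaussian-type weight function}\label{s:weight}

Choose an orthonormal basis $b_1,\dots,b_N$, and now write $x_j=\ip x{b_j}$. Let $W_j$ be the subgroup fixing $b_{j+1},\dots,b_N$, acting on the span of $b_1,\dots,b_j$. Then $\{1\}=W_0\subset W_1\subset\dots\subset W_N=W$. Let $C_j$ and $K_j$ be the matrices $C$ and $K$ for $W_j$ and its module $V$. Apply Section~\ref{s:ray} to $W_j$, $b_j$ and each $W_j$-irreducible summand of $V$. This gives a series $g^{(j)}$ and a constant $A_j$, both with values in $\tau(\C W_j)$.

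For small $\delta$, the sector where all $x_j>0$ and $x_j<\delta x_{j+1}$ for $j<N$ lies in one chamber $\mathcal C$. In this sector define
\begin{equation}\label{L}
L(x)=F_1F_2\cdots F_N,\qquad F_j=x_j^{C_j-C_{j-1}}\,g^{(j)}\Big(\frac{x_1}{x_j},\dots,\frac{x_{j-1}}{x_j}\Big).
\end{equation}
By \eqref{dg}, homogeneity and induction on $N$, the matrix $L$ satisfies $dL=L\Omega$. It therefore continues analytically to $\mathcal C$.

A \emph{path} is a sequence $T=(\tau_0,\dots,\tau_N)$ with $\tau_j\in\Irr W_j$, $\tau_N=\tau$, and $[\tau_j:\tau_{j-1}]>0$ for all $j$. There is an orthogonal decomposition
\[
V=\bigoplus_TV_T,\qquad V_T\cong\bigotimes_{j=1}^N\Hom_{W_{j-1}}(\tau_{j-1},\tau_j).
\]
Call $T$ \emph{simple} if $\dim V_T=1$. In that case let $e_T$ be a real unit vector in $V_T$, and put
\begin{equation}\label{dT}
L_T=e_T^\top L,\qquad d_T=\prod_{j=1}^NA(\tau_j,\tau_{j-1}).
\end{equation}
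Each factor of $d_T$ is a scalar, so it is given by \eqref{main}.

\begin{theorem}\label{thm:LDL}
For generic $\kappa$ and $x\in\mathcal C$,
\[
K(x)=L(x)^\top DL(x),
\]
where $D$ acts on $V_T$ as $\bigotimes_jA(\tau_j,\tau_{j-1})$. If all paths are simple, then
\begin{equation}\label{diag}
K(x)=\sum_Td_T\,L_T(x)^\top L_T(x).
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:fact} and homogeneity give $K_j=F_j^\top A_jK_{j-1}F_j$ in the sector. The matrix $A_j$ commutes with $\tau(\C W_{j-1})$, which contains the values of $F_i$, $F_i^\top$ and $A_i$ for $i<j$. Iteration gives the formula with $D=A_1\cdots A_N$. It extends to $\mathcal C$ by analyticity.
\end{proof}

\begin{lemma}\label{lem:simple}
If $W$ has no factor $E_8$ or $H_4$, the basis can be chosen so that all paths are simple. For every $W$ and $\tau$ it can be chosen so that at least one path is simple.
\end{lemma}

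\begin{proof}
We may suppose $W$ is irreducible, since bases for the factors can be concatenated. Any maximal chain of standard parabolic subgroups arises from a basis, by orthonormalizing the simple roots. Restriction is multiplicity free for $A_n\supset A_{n-1}$, $B_n\supset B_{n-1}$, $F_4\supset B_3$ and $E_7\supset E_6\supset D_5$ \cite[Section~2]{Ram}. It is multiplicity free for $D_n\supset D_{n-1}$ by Clifford theory from type $B$, and for $H_3\supset I_2(5)$ and $I_2(m)\supset A_1$ by the character tables. This proves the first assertion.

By a result of Benson and Curtis \cite{BC} (see also \cite[Section~6.3]{GP} and \cite[Section~7]{GM}), each irreducible representation of $E_8$ contains a one-dimensional representation of some standard parabolic subgroup with multiplicity one. A chain through that subgroup has a simple path.

For $H_4$ it suffices to find a constituent of multiplicity one in the restriction to $H_3$. The group acts on the quaternions. It is generated by conjugation and the maps $x\mapsto pxq^{-1}$, with $p,q$ in the binary icosahedral group. The stabilizer of $1$ is $H_3=\mathfrak A_5\times\mathbb Z_2$. An irreducible representation either extends some $\rho\boxtimes\rho$, or is induced from $\rho\boxtimes\nu$, where $\rho\ne\nu$ are irreducible representations of the binary icosahedral group with the same central character. In the first case it contains the trivial representation of $\mathfrak A_5$ exactly once. In the second its restriction to $H_3$ is $(\rho\otimes\nu)\boxtimes\C[\mathbb Z_2]$. Naming representations by their degrees, the products $\rho\otimes\nu$ are multiplicity free except for $4\otimes5=3+3'+4+2\cdot5$ and $4'\otimes6=3+3'+2\cdot4+2\cdot5$. Both of these contain $3$ once.
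\end{proof}

One simple path determines the whole weight. The tube $\R^N+i\mathcal C$ is convex and does not meet the complexified mirrors, so $L$ continues to it from $\mathcal C$. For real $x$ off the mirrors let $L^+(x)$ be the boundary value, and put $L_T^+=e_T^\top L^+$.

Consider the Iwahori--Hecke algebra of $W$ with relations $(H_{\sigma_v}-q_v)(H_{\sigma_v}+q_v^{-1})=0$ for the simple roots $v$, where $q_v=e^{i\pi\kappa(v)}$. Let $c_\tau$ be the Schur element of $\tau$. It is a Laurent polynomial in the $q_v$, known in product form for all $W$ and $\tau$ \cite[Chapters~10 and~11]{GP}. For $\kappa$ near $0$ it is characterized by the Schur relations \cite[Section~7.2]{GP}: in the irreducible representation that deforms $\tau$,
\begin{equation}\label{schur}
\sum_{w\in W}H_{w^{-1}}XH_w=c_\tau\tr(X)\,I\qquad\text{for all }X\in\End V .
\end{equation}

\begin{theorem}\label{thm:all}
Let $W$ be any finite reflection group and $\tau\in\Irr W$. Choose a basis and a simple path $T$ as in Lemma~\ref{lem:simple}. For every real $x$ off the mirrors,
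\begin{equation}\label{all}
K(x)=\frac{d_T}{c_\tau}\sum_{w\in W}\big(L_T^+(wx)\tau(w)\big)^\top\big(L_T^+(wx)\tau(w)\big)
\end{equation}
as meromorphic functions of $\kappa$. The row $L_T$ is given by \eqref{grec} and \eqref{L}, and the Gamma product $d_T$ by \eqref{main} and \eqref{dT}.
\end{theorem}

\begin{proof}
Both sides are equivariant, so let $x\in\mathcal C$. We may take $\kappa$ near $0$. We may also take $N\ge2$, by adding a coordinate on which $W$ acts trivially. The function $L^+(wx)\tau(w)$ solves the same system as $L$, so it equals $H_wL(x)$ for a constant matrix $H_w$. We recall why these matrices represent the Hecke algebra, as in \cite{D0,GGOR}.

Let $v$ be a simple root of $\mathcal C$. If $wv$ is positive, then continuing $L^+(wx)$ across the wall $\ip xv=0$ through $\operatorname{Im}\ip xv>0$ agrees with continuation in the tube. Hence $H_{w\sigma_v}=H_wH_{\sigma_v}$. Now take a unit vector $b$ in that wall and on no other mirror, with its series $g$. Near $b$ we have $L=SL_v$, where $S$ is constant and invertible and
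\[
L_v(t(b+z))=t^{\gamma_\tau}\ip zv^{\kappa(v)\tau(\sigma_v)}g(z).
\]
By the equivariance of $g$,
\[
H_{\sigma_v}=S\,\tau(\sigma_v)e^{i\pi\kappa(v)\tau(\sigma_v)}S^{-1}.
\]
This gives the quadratic relation. At $\kappa=0$ we have $H_w=\tau(w)$, so \eqref{schur} applies.

For this $b$, the weight $K'(z)$ on $\ip zv>0$ is $\ip zv^{2\kappa(v)\tau(\sigma_v)}$ times a constant element of $\tau(\C W')$. By \eqref{fact} the symmetric matrix $S^\top DS$ therefore commutes with $\tau(\sigma_v)$. It follows that $H_{\sigma_v}^\top D=DH_{\sigma_v}$, and so $H_w^\top D=DH_{w^{-1}}$. Apply \eqref{schur} to $X=D^{-1}e_Te_T^\top$, whose trace is $1/d_T$. We get
\[
\sum_wH_w^\top e_Te_T^\top H_w=\frac{c_\tau}{d_T}\,D .
\]
Multiplying by $L^\top$ on the left and by $L$ on the right gives \eqref{all}.
\end{proof}

\section{The groups $B_N$, $\mathfrak S_N$ and $I_2(m)$}\label{s:ex}

Take the standard basis for $B_N$. Let $\kappa$ equal $k_1$ on the sign changes and $k_0$ on the other reflections. Irreducible representations are labeled by pairs of partitions $(\lambda^+,\lambda^-)$, with the sign changes acting by $\pm1$ according to the component. Paths are standard bitableaux, and all are simple. A box of content $c$ (column minus row) in the component of sign $\epsilon$ is given the value
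\[
\omega=\epsilon k_1+2k_0c .
\]
Then $\gamma_\tau$ is the sum of these values over the boxes of $\tau$. For this group it is quicker to use \eqref{lim} than to reduce \eqref{main}.

\begin{proposition}\label{prop:B}
Suppose $\tau$ is obtained from $\rho$ by adding a box of value $\omega$. Then
\[
A(\tau,\rho)=2^{-\omega}\sqrt\pi\;
\frac{\prod_{r}\Gamma\big(\vartheta_r+\frac12(\omega-\omega_r)\big)}{\prod_{a}\Gamma\big(\vartheta_a+\frac12(\omega-\omega_a)\big)} .
\]
Here $r$ runs over the removable boxes and $a$ over the addable boxes of both components of $\rho$. The number $\vartheta$ is $1$ for boxes in the same component as the added box, and $\frac12$ for the others.

For the symmetric group on $\R^N$ with parameter $k$, if the added box has content $c$, then
\[
A(\tau,\rho)=\frac{\prod_r\Gamma(1+k(c-c_r))}{\prod_a\Gamma(1+k(c-c_a))}.
\]
\end{proposition}

\begin{proof}
Let $b=b_N$, and let $\epsilon$ be the sign of the component of the added box. For a nonzero $e\in\pi_\rho V$, Schur's lemma gives $E_n(b,b)e=E^{(n)}e$ with a scalar $E^{(n)}$. In \eqref{rec} we have $Yu_{n-1}=E^{(n-1)}f_n$, where $f_n$ takes the values $e$ at $b$ and $(-1)^ne$ at $-b$, and vanishes elsewhere.

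Under $B_{N-1}\times\mathbb Z_2$ the vector $f_n$ has type $\rho\boxtimes\epsilon(-1)^n$, and it generates the induced $B_N$-module. This is the sum of the representations $\mu$ obtained by adding to $\rho$ a box $a$ in the component of sign $\epsilon(-1)^n$. The projection of $f_n$ on $\mu$ has relative squared norm $\dim\mu/(N\dim\rho)$. These numbers are the Plancherel transition probabilities $P_a$ of that component, and they satisfy $\sum_aP_a/(u-c_a)=\prod_r(u-c_r)/\prod_a(u-c_a)$ \cite{Ke}. Hence
\[
\frac{E^{(n)}}{E^{(n-1)}}=\sum_a\frac{P_a}{n+\omega-\omega_a}=\frac{\prod_r(n+\omega-\omega_r)}{\prod_a(n+\omega-\omega_a)},
\]
with $a$ and $r$ in the component of sign $\epsilon(-1)^n$. Each partition has one more addable box than removable boxes, and $\sum c_a=\sum c_r$. As $p\to\infty$,
\[
\prod_{j=1}^p\Big(1+\frac\zeta{2j}\Big)\sim\frac{p^{\zeta/2}}{\Gamma(1+\zeta/2)},\qquad
\prod_{j=1}^p\Big(1+\frac\zeta{2j-1}\Big)\sim\frac{\sqrt\pi\,p^{\zeta/2}}{\Gamma(\frac12+\zeta/2)} .
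\]
So $n^\omega n!\,E^{(n)}$ tends to the reciprocal of the stated expression. By concentration of the Poisson distribution, $r^\omega e^{-r}\sum E^{(n)}r^n$ has the same limit as $r\to\infty$. Now use \eqref{lim}.

For the symmetric group $Yu_{n-1}$ is supported at $b$ alone. The same argument applies with one component and $\omega=kc$, using $\prod_{j\le n}(1+\zeta/j)\sim n^\zeta/\Gamma(1+\zeta)$.
\end{proof}

The weights for $D_N$ are obtained from those for $B_N$ by putting $k_1=0$ and restricting to the irreducible summands.

Now let $W=I_2(m)$. Let $\tau$ be the two-dimensional representation in which rotation by $2\pi/m$ has eigenvalues $e^{\pm2\pi i\lambda}$, where $\lambda=l/m$ and $0<l<m/2$. Put $b_2$ on a mirror with parameter $k_1$, and let $k_0$ be the parameter of the adjacent mirrors, so that $k_0=k_1$ for odd $m$. Write $k_\pm=k_1\pm k_0$. There are two paths, labeled by the sign with which the reflection fixing $b_2$ acts.

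\begin{corollary}\label{cor:dih}
The constants in \eqref{diag} are $d_-(k_0,k_1)=d_+(-k_0,-k_1)$ and
\[
d_+=\frac{2\pi^2(m/2)^{2k_1}\,\Gamma(\frac12-k_1)}
{\sin2\pi\lambda\;\Gamma(\frac12+k_1)\,\Gamma(\lambda-\frac{k_+}2)\,\Gamma(1-\lambda-\frac{k_+}2)\,\Gamma(\frac12-\lambda-\frac{k_-}2)\,\Gamma(\frac12+\lambda-\frac{k_-}2)} .
\]
\end{corollary}

\begin{proof}
Let $\rho$ be trivial in \eqref{main}. Only one-dimensional $\mu$ contribute, since $\gamma_\mu=0$ for the others. For the trivial $\mu$ we have $\gamma_\mu=mk_+/2$, and $\alpha_n$ is the indicator of $n\equiv\pm l\pmod m$. For even $m$ there is a second $\mu$, with $\gamma_\mu=mk_-/2$ and $\alpha_n$ the indicator of $n\equiv m/2\pm l\pmod m$. The denominator is $G'(\mathrm{sgn},\rho)$, for which $\zeta=-2k_1$ and $\alpha_n$ is the indicator of odd $n$. The linear term is
\[
\ell=k_+S(\lambda)+k_-S(\tfrac12-\lambda)+k_1(\log2-\gamma_E),\qquad
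S(\lambda)=\sum_{j=1}^{m-1}\cos(2\pi j\lambda)\log\Big(2\sin\frac{\pi j}m\Big).
\]
By Gauss's digamma formula, $S(\lambda)=\frac12(\Psi(\lambda)+\Psi(1-\lambda))+\gamma_E+\log m$ when $m\lambda$ is an integer and $0<\lambda<1$. The exponential factors in \eqref{main} then combine to $(m^2/2)^{k_1}$. Multiply by the rank one constant $2^{-k_1}\sqrt\pi/\Gamma(\frac12+k_1)$ of Proposition~\ref{prop:B}. The other path is treated in the same way.
\end{proof}

For $k_0=k_1$ these are the constants of \cite{D3}. For $B_2$, Proposition~\ref{prop:B} and Corollary~\ref{cor:dih} both give
\[
d_\pm=\frac{\pi\,\Gamma(\frac12\mp k_1)}{\Gamma(\frac12\pm k_1)\,\Gamma(\frac12\mp k_1+k_0)\,\Gamma(\frac12\mp k_1-k_0)} .
\]
After the two coordinates are interchanged, \eqref{L} is the hypergeometric matrix of \cite{D1}. Dividing $d_\pm$ by $2\pi$, to return to ordinary Lebesgue measure, gives the constants $d_1,d_2$ of that paper with the normalization $c=\cos\pi k_0\cos\pi k_1/(2\pi)$ proved in \cite{D2}.

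\section{Closing remarks}

For trivial $\tau$, formula \eqref{main} is an evaluation of the ratio of the Macdonald--Mehta integrals of $W$ and $W'$. For real generic $\kappa$ the matrix $L$ is real and invertible. So, when all paths are simple, the signature of $K(x)$ is read off from the signs of the Gamma products $d_T$.

At a nongeneric $\kappa$ the individual factors in \eqref{diag} and \eqref{all} may have poles, and the formulas are to be read as limits. The distribution $K$ on all of $\R^N$ is the analytic continuation in $\kappa$ of the locally integrable function that they define near $\kappa=0$. When $[\tau:\rho]>1$ we have a product formula for the determinant of $A(\tau,\rho)$, but the entries are described only by the limit \eqref{lim}. We do not know whether they have a simpler form. Theorem~\ref{thm:all} does not need them.

\begin{thebibliography}{99}

\bibitem{BC} Benson C.T., Curtis C.W., On the degrees and rationality of certain characters of finite Chevalley groups, \emph{Trans. Amer. Math. Soc.} \textbf{165} (1972), 251--273; corrections, \textbf{202} (1975), 405--406.

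\bibitem{BE} Bezrukavnikov R., Etingof P., Parabolic induction and restriction functors for rational Cherednik algebras, \emph{Selecta Math. (N.S.)} \textbf{14} (2009), 397--425.

\bibitem{dJ} de Jeu M.F.E., The Dunkl transform, \emph{Invent. Math.} \textbf{113} (1993), 147--162.

\bibitem{D0} Dunkl C.F., Differential-difference operators and monodromy representations of Hecke algebras, \emph{Pacific J. Math.} \textbf{159} (1993), 271--298.

\bibitem{D1} Dunkl C.F., Vector-valued polynomials and a matrix weight function with $B_2$-action, \emph{SIGMA} \textbf{9} (2013), 007, arXiv:1210.1177.

\bibitem{D2} Dunkl C.F., Vector-valued polynomials and a matrix weight function with $B_2$-action. II, \emph{SIGMA} \textbf{9} (2013), 043, arXiv:1302.3632.

\bibitem{D3} Dunkl C.F., Vector polynomials and a matrix weight associated to dihedral groups, \emph{SIGMA} \textbf{10} (2014), 044, arXiv:1306.6599.

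\bibitem{DJO} Dunkl C.F., de Jeu M.F.E., Opdam E.M., Singular polynomials for finite reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{346} (1994), 237--256.

\bibitem{DO} Dunkl C.F., Opdam E.M., Dunkl operators for complex reflection groups, \emph{Proc. London Math. Soc.} \textbf{86} (2003), 70--108.

\bibitem{E} Etingof P., A uniform proof of the Macdonald--Mehta--Opdam identity for finite Coxeter groups, \emph{Math. Res. Lett.} \textbf{17} (2010), 275--282, arXiv:0903.5084.

\bibitem{GM} Geck M., M\"uller J., Invariant bilinear forms on $W$-graph representations and linear algebra over integral domains, arXiv:1701.02331.

\bibitem{GP} Geck M., Pfeiffer G., Characters of finite Coxeter groups and Iwahori--Hecke algebras, Oxford University Press, 2000.

\bibitem{GGOR} Ginzburg V., Guay N., Opdam E., Rouquier R., On the category $\mathcal O$ for rational Cherednik algebras, \emph{Invent. Math.} \textbf{154} (2003), 617--651.

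\bibitem{Ke} Kerov S.V., Transition probabilities for continual Young diagrams and the Markov moment problem, \emph{Funct. Anal. Appl.} \textbf{27} (1993), 104--117.

\bibitem{O} Opdam E.M., Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, \emph{Compositio Math.} \textbf{85} (1993), 333--373.

\bibitem{Ram} Ram A., Seminormal representations of Weyl groups and Iwahori--Hecke algebras, \emph{Proc. London Math. Soc.} \textbf{75} (1997), 99--133, arXiv:math/9511223.

\bibitem{RJ} R\"osler M., de Jeu M., Asymptotic analysis for the Dunkl kernel, \emph{J. Approx. Theory} \textbf{119} (2002), 110--126.

\bibitem{SA} Shelley-Abrahamson S., The Dunkl weight function for rational Cherednik algebras, \emph{Selecta Math. (N.S.)} \textbf{26} (2020), arXiv:1803.00440.

\end{thebibliography}

\end{document}
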